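\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathfrak W}
\newcommand{\p}{\mathbf p}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Lefschetz fibrations on Stein and Weinstein domains via the Lov\'asz local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
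We give a short proof of the Giroux--Pardon existence theorem for Lefschetz
fibrations on Stein and Weinstein domains, including its quantitative form.
One application of the Lov\'asz local lemma replaces both Donaldson's induction
and the quantitative Sard theorem.
\end{abstract}

\section{Introduction}

Giroux and Pardon \cite{GP} proved that Stein domains and Weinstein domains
become, after deformation, total spaces of Lefschetz fibrations over the disk.
The heart of the matter is to find a holomorphic function whose $1$-jet along
the Levi distribution of the boundary stays uniformly away from zero. We show
that a random sum of peak sections has this property with positive probability.
The four theorems stated in this introduction are Theorems 1.5, 1.6, 1.7, and
1.10 of \cite{GP}, and we prove all four.

\subsection{Lefschetz fibrations on Stein domains}

\begin{definition}
A smooth real function $\phi$ on a complex manifold is \emph{$J$-convex} when
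$\omega_\phi:=id'd''\phi$ is a K\"ahler form, and we then put
$g_\phi:=\omega_\phi(\cdot,J\cdot)$. A complex manifold carrying an exhausting
$J$-convex function is a \emph{Stein manifold}. A compact complex manifold $V$
whose boundary is the regular zero set of a $J$-convex function $\phi$ is a
\emph{Stein domain}. Wherever $d\phi\ne0$, we write $\xi:=\ker d'\phi$ for the
Levi distribution.
\end{definition}

Complex manifolds with boundary or corners are understood to lie in slightly
larger open ones, to which their holomorphic functions extend.

\begin{definition}
Let $V$ be a compact complex manifold with corners. A holomorphic map $\pi$ from
$V$ to the closed unit disk $D^2$ is a \emph{Stein Lefschetz fibration} when:
\begin{itemize}
\item Its critical points are interior and non-degenerate, and have distinct
images.
\item Away from them, it is a smooth fibration whose fibers are manifolds with
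boundary.
\item The union of the boundaries of the fibers is the regular zero set of a
$J$-convex function $\phi$ on $V$.
\end{itemize}
The \emph{smoothing} $V^\sm$ is the Stein domain
$\{-\log(1-|\pi|^2)-\log(-\phi)\le M\}$ for large $M$. (Other convex functions
may be used in place of $-\log(-x)$, and give the same deformation class.)
\end{definition}

We state the result in three forms of increasing precision.

\begin{theorem}\label{stein}
Every Stein domain is deformation equivalent to $(V')^\sm$ for some Stein
Lefschetz fibration $\pi:V'\to D^2$.
\end{theorem}

\begin{theorem}\label{refined}
Let $(V,\phi)$ be a Stein domain and let $K\subseteq V^\circ$ be compact. For all
large real $k$, there is a holomorphic function $\pi:V\to\C$ with $|\pi|<1$ on
$K$ which satisfies:
\begin{itemize}
\item $d\log\pi=k\,d'\phi+O(k^{1/2})$ on $\{|\pi|\ge1\}$.
\item $d\pi|_\xi\ne0$ on $\partial V\cap\{|\pi|\le1\}$.
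\end{itemize}
\end{theorem}

\begin{theorem}\label{quantitative}
For each $n$ there is an $\eta>0$ with the following property. Let $\phi$ be an
exhausting $J$-convex function on a complex $n$-manifold $\ol V$, with $0$ as a
regular value. For all large real $k$, there is a holomorphic function
$f:\ol V\to\C$ which satisfies:
\begin{itemize}
\item $|f|\le e^{k\phi/2}$ on $\{\phi\le1\}$.
\item $|f|+k^{-1/2}\bigl|df|_\xi\bigr|>\eta$ on $\{\phi=0\}$, the norm being that
of $g_\phi$.
\end{itemize}
\end{theorem}

Theorem \ref{quantitative} is proved in \S\ref{reviewsec}--\ref{lllsec}, and the
other two follow in \S\ref{steinsec}.

\subsection{Lefschetz fibrations on Weinstein domains}

\begin{definition}
A \emph{Weinstein domain} $(W,\lambda,\phi)$ consists of a compact manifold $W$,
a $1$-form $\lambda$ with $d\lambda$ symplectic, and a Morse function $\phi$
having $\partial W$ as its regular maximal level set, such that the Liouville
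field $X$, defined by $d\lambda(X,\cdot)=\lambda$, is gradient-like for $\phi$.
In a \emph{deformation}, birth--death critical points are allowed.
\end{definition}

\begin{definition}
An \emph{abstract Weinstein Lefschetz fibration} $(W_0;L_1,\ldots,L_m)$ is a
Weinstein domain $W_0^{2n-2}$ with a list of exact Lagrangian spheres, each
parameterized by $S^{n-1}$ up to the action of $O(n)$. Its \emph{total space} is
$W_0\times D^2$ with Weinstein handles attached along Legendrian lifts of the
$L_j$ to $W_0\times S^1$, placed in order around the circle (see Definition
\ref{totalspace}).
\end{definition}

\begin{theorem}\label{weinstein}
Every Weinstein domain is deformation equivalent to the total space of an
abstract Weinstein Lefschetz fibration.
\end{theorem}

This is deduced from Theorem \ref{refined} in \S\ref{weinsteinsec}. As in
\cite{GP}, the deduction begins with the theorem of Cieliebak--Eliashberg
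\cite{CE} that Weinstein domains deform to Stein domains.

\subsection{Remarks about the proof}

The proof of Theorem \ref{quantitative} in \cite{GP} follows Donaldson
\cite{Don}, as simplified by Auroux \cite{Aur}. One attaches peak sections to the
points of a net, colors the net, and chooses the coefficients one color at a
time. Each perturbation must be smaller than the transversality already
achieved, so the induction survives only if each step loses at most a
logarithmic factor. This calls for a quantitative Sard theorem, proved by
polynomial approximation and a bound for the volume of tubes around real
algebraic sets \cite{Won}.

We choose all coefficients at once, independently and of unit size. The jet to
be kept away from zero has $2n$ real components, so at a given point it is
$\eps$-small with probability $O(\eps^{2n})$. It suffices to test it on an
$\eps$-net of the hypersurface $\{\phi=0\}$, which has dimension $2n-1$. Up to an
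error of order $\eps$, the jet at a point depends only on the coefficients within
distance $R=2\log(1/\eps)$. Each test is therefore independent of all but
$O((R/\eps)^{2n-1})$ others. Since
\[
 \eps^{2n}\cdot(R/\eps)^{2n-1}\longrightarrow0\qquad\text{as }\eps\to0,
\]
the local lemma of Erd\H os--Lov\'asz \cite{EL} shows that all tests can be
passed simultaneously. There is no coloring, no sequence of shrinking
perturbations, and no real algebraic geometry. The local lemma has a proof of a
few lines, which we include.

Several ingredients come from earlier work. Peak sections are classical
\cite{Tian}, and summing them over a net is Donaldson's idea. Auroux \cite{Aur}
introduced affine coefficients in order to turn transversality into the
non-vanishing of a jet with more components than there are variables.
Transversality along the Levi distribution is due to Mohsen \cite{Moh}. The local
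lemma has been applied on nets in the theory of metric embeddings, for example
by Naor--Neiman \cite{NN} and by Ryoo \cite{Ryoo}, who uses it to extend
orthonormal systems of vector fields. To our knowledge it has not been applied to
Donaldson's problem; the recent construction of Hedenmalm--Xie \cite{HX} on
Riemann surfaces, for instance, uses polynomial approximation and coloring. A
different proof of Theorem \ref{weinstein}, through convex hypersurface theory
and the Giroux correspondence, was given by Breen--Honda--Huang \cite{BHH}.

The deductions in \S\ref{steinsec}--\ref{weinsteinsec} follow the strategy of
\cite{GP}, including the use of a large multiple of $\log|\pi|$ to exhibit the
handles. We shorten the Weinstein argument in two ways. We make the $J$-convex
function quadratic near the critical points of $\pi$, so that the handles are
standard from the outset. We also follow their cores all the way to a blown-up
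central fiber, where the attaching spheres are exactly Legendrian lifts. No
result of \cite{GP} is assumed. Apart from textbook facts, we quote only
H\"ormander's estimate, Weinstein's handle construction, and the
Cieliebak--Eliashberg theorem.

\section{Review of complex geometry}\label{reviewsec}

This section contains the standard construction of peak sections. Fix
$(\ol V,\phi)$ as in Theorem \ref{quantitative}, and put $Y:=\{\phi=0\}$ and
$\Omega:=\{\phi\le1\}$. Only finitely many components of $\ol V$ meet $\Omega$,
and they can be treated separately, so we assume that $\ol V$ is connected.

In \S\ref{reviewsec}--\ref{randomsec}, the notation $a\lesssim b$ means that
$a\le Cb$, with $C$ depending only on $n$, once $k$ is large in terms of
$(\ol V,\phi)$. The letter $c$ stands for positive constants which may depend on
$(\ol V,\phi)$ but not on $k$.

\subsection{\texorpdfstring{Solving the $d''$-equation}{Solving the d''-equation}}

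\begin{theorem}[{H\"ormander \cite{Hor}, Andreotti--Vesentini \cite{AV}; see
\cite[Ch.~VIII, \S6]{Dem}}]\label{hormander}
Let $\omega$ be a K\"ahler form on a Stein manifold, and let $\psi$ be a smooth
function with $id'd''\psi+\Ric(\omega)\ge\omega$. Every smooth, compactly
supported, $d''$-closed $(0,1)$-form $\alpha$ equals $d''v$ for a smooth function
$v$ with $\int|v|^2e^{-\psi}\omega^n\le\int|\alpha|^2e^{-\psi}\omega^n$.
\end{theorem}

Fix a convex increasing function $\chi$ with
$\chi'(\phi)\omega_\phi+\Ric(\omega_\phi)\ge0$. The theorem then applies to
$\omega=\omega_\phi$ and $\psi=k\phi+\chi(\phi)$ for every $k\ge1$.

\subsection{The rescaled geometry}

Let $d_k$ be the distance of the metric $g_k:=kg_\phi$, and let $B(x,r)$ denote
its balls. We regard a function $s$ as a section of the trivial line bundle $L^k$
with Hermitian norm and Chern connection
\[
 \|s\|:=e^{-k\phi/2}|s|,\qquad \nabla s:=ds-ks\,d'\phi .
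\]
Double bars always denote \emph{pointwise} norms taken with respect to $L^k$ and
$g_k$. We set
\[
 [s]:=\|s\|+\|\nabla s\|+\|\nabla^2s\|,\qquad js:=(s,\nabla s|_\xi).
\]
Since $\phi$ and $d'\phi|_\xi$ vanish on $Y$, we have
\begin{equation}\label{jetonY}
 \|js\|^2=|s|^2+k^{-1}\bigl|ds|_\xi\bigr|^2\qquad\text{on }Y.
\end{equation}

By Taylor's formula, each $p\in\Omega$ is the center of a holomorphic chart
$\{|z|<r_0\}\subseteq\{\phi<2\}$ in which
\[
 \phi=\Re u+\tfrac12|z|^2+O(|z|^3)
\]
for a holomorphic polynomial $u$ of degree at most two. For $p\in Y$, we arrange
by a unitary rotation that $\xi_p=\ker dz_n$. We take these charts to be affine
modifications of charts in a finite atlas, so that $r_0$ and all bounds are
uniform in $p$. After shrinking $r_0$, we have $\phi-\Re u\ge\frac14|z|^2$, and
lengths for $g_\phi$ are within a factor of two of Euclidean lengths.

Put $\zeta:=k^{1/2}z$ and $\phi_k:=k(\phi-\Re u)$. For $s=Fe^{ku/2}$, we have
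\begin{equation}\label{frame}
 \|s\|=e^{-\phi_k/2}|F|,\qquad \nabla s=(dF-F\,d'\phi_k)\,e^{ku/2}.
\end{equation}
As $k\to\infty$, the function $\phi_k$ tends to $\frac12|\zeta|^2$, the metric
$g_k$ tends to the Euclidean metric, and (for $p\in Y$) the distribution $\xi$
tends to $\ker d\zeta_n$. The convergence is in $C^\infty$ on bounded sets of
$\zeta$, uniformly in $p$. Applying Cauchy's estimates to $F$, we obtain
\begin{equation}\label{cauchy}
 [s](x)^2\lesssim\int_{B(x,1)}\|s\|^2\,d\mathrm{vol}_{g_k}
 \qquad\text{for $x\in\Omega$ and $s$ holomorphic on $B(x,1)$.}
\end{equation}
Near $Y$, the orthogonal projection onto $\xi$ has covariant derivative
$O(k^{-1/2})$ in the metric $g_k$. Differentiating $js$ along a geodesic therefore
gives
\begin{equation}\label{lipschitz}
 \bigl|\,\|js(x)\|-\|js(y)\|\,\bigr|\lesssim d_k(x,y)\sup_\Omega\,[s]
 \qquad\text{for $x,y\in Y$ with $d_k(x,y)\le1$.}
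\end{equation}

\subsection{Peak sections}

\begin{lemma}\label{peak}
For each $p\in Y$, there are holomorphic sections $\sigma_{p,w}$ of $L^k$ over
$\ol V$, depending linearly on $w\in\C^n$, such that:
\begin{itemize}
\item $[\sigma_{p,w}](x)\lesssim|w|\,e^{-d_k(p,x)}$ for $x\in\Omega$.
\item $\|j\sigma_{p,w}(x)\|\gtrsim|w|$ for $x\in Y$ with $d_k(p,x)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
In the chart at $p$, put $\ell:=w_0+w_1\zeta_1+\cdots+w_{n-1}\zeta_{n-1}$ and
$\tau:=\beta(z)\,\ell\,e^{ku/2}$, where $\beta$ is a fixed cutoff function
supported in $\{|z|<r_0\}$ and equal to $1$ on $\{|z|\le r_0/2\}$. Then
\[
 \|\tau\|\le|w|(1+|\zeta|)e^{-|\zeta|^2/8}\lesssim|w|\,e^{-d_k(p,\cdot)}.
\]
The form $d''\tau$ is supported where $|\zeta|\ge k^{1/2}r_0/2$, so
$\|d''\tau\|\le e^{-ck}|w|$. Solve $d''v=d''\tau$ by Theorem \ref{hormander} for
$w$ in a basis of $\C^n$, and extend linearly. On $\{\phi\le2\}$, the factor
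$e^{-\chi(\phi)}$ and the change from $g_\phi$ to $g_k$ cost at most a power of
$k$, so
\[
 \int_{\{\phi\le2\}}\|v\|^2\,d\mathrm{vol}_{g_k}\le e^{-ck}|w|^2 .
\]
Let $\sigma_{p,w}:=\tau-v$. By \eqref{cauchy}, we have
$[\sigma_{p,w}](x)\lesssim|w|(e^{-d_k(p,x)}+e^{-ck})$ on $\Omega$. As the diameter
of $\Omega$ is $O(k^{1/2})$, the first assertion follows.

Now let $d_k(p,x)\le1$. Then $v$ is holomorphic on $B(x,1)$, so
$\|jv(x)\|\le e^{-ck}|w|$ by \eqref{cauchy}. The frame $e^{ku/2}$ has norm
$\gtrsim1$ at $x$. In this frame, by \eqref{frame}, the components of $j\tau(x)$
are
\[
 \ell\qquad\text{and}\qquad w_i-\tfrac12\bar\zeta_i\ell\quad(1\le i\le n-1),
\]
up to an error $o(|w|)$. From these one recovers $w_1,\ldots,w_{n-1}$, and then
$w_0$, by linear formulas with bounded coefficients. This gives the second
assertion.
\end{proof}

\section{The random construction}\label{randomsec}

In view of \eqref{jetonY}, Theorem \ref{quantitative} is contained in the
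following statement.

\begin{theorem}\label{rescaled}
There is an $\eta>0$, depending only on $n$, such that for all large $k$ some
holomorphic section $s$ of $L^k$ over $\ol V$ satisfies $[s]\le1$ on $\Omega$ and
$\|js\|>\eta$ on $Y$.
\end{theorem}

\begin{proof}
\textbf{Part I.}
Small $g_\phi$-balls in $Y$ are $2$-bi-Lipschitz to subsets of $\R^{2n-1}$. Hence,
for $\delta\le r\le ck^{1/2}$, any subset $T\subseteq Y$ whose points are at
mutual $d_k$-distance at least $\delta$ satisfies
\begin{equation}\label{count}
 \#\{q\in T:d_k(x,q)\le r\}\lesssim(r/\delta)^{2n-1}\qquad(x\in\Omega).
\end{equation}
Let $P\subseteq Y$ be a maximal such subset for $\delta=1$. Then
\begin{equation}\label{sum}
 \sum_{p\in P}e^{-d_k(p,x)/2}\lesssim1\qquad(x\in\Omega).
\end{equation}
Indeed, \eqref{count} handles the points within distance $ck^{1/2}$ of $x$, and
the others contribute $o(1)$ because $\#P=O(k^n)$.

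Choose vectors $w_p$, for $p\in P$, independently and uniformly in the unit ball
of $\C^n$. Given $R\ge1$ and $q\in Y$, define
\[
 s:=\sum_{p\in P}\sigma_{p,w_p},\qquad
 s_q:=\sum_{p\in P,\ d_k(p,q)\le R}\sigma_{p,w_p}.
\]
By Lemma \ref{peak}, \eqref{sum}, and \eqref{lipschitz}, there is a constant $B$,
depending only on $n$, such that for every choice of the $w_p$ and of $R$:
\begin{itemize}
\item[(i)] $[s]\le B$ on $\Omega$.
\item[(ii)] $\|js(x)\|\ge\|js(q)\|-B\,d_k(x,q)$ for $x,q\in Y$ with
$d_k(x,q)\le1$.
\item[(iii)] $\|js(q)-js_q(q)\|\le Be^{-R/2}$ for $q\in Y$.
\end{itemize}

\textbf{Part II.}
Let $\eps\in(0,\frac12)$, to be fixed below in terms of $n$ alone, and put
$R:=2\log(1/\eps)$. Let $Q\subseteq Y$ be a maximal set of points at mutual
distance at least $\eps$. For $q\in Q$, consider the event
\[
 A_q:=\{\|js_q(q)\|\le3B\eps\}.
\]

To estimate its probability, pick $p\in P$ with $d_k(p,q)\le1$ and fix all the
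coefficients other than $w_p$. If $A_q$ occurs for both $w_p=w$ and $w_p=w'$,
then $\|j\sigma_{p,w-w'}(q)\|\le6B\eps$, and so $|w-w'|\lesssim\eps$ by Lemma
\ref{peak}. Thus $w_p$ is confined to a ball of radius $\lesssim\eps$ in $\C^n$,
and
\[
 \PP(A_q)\lesssim\eps^{2n}.
\]

The event $A_q$ involves only the $w_p$ with $d_k(p,q)\le R$. It is therefore
independent of the whole family of events $A_{q'}$ with $d_k(q,q')>2R$. By
\eqref{count}, the number of remaining $q'\in Q$ is $\lesssim(R/\eps)^{2n-1}$
once $k$ is large.

\textbf{Part III.}
The product of these two bounds is $\lesssim\eps\,(\log(1/\eps))^{2n-1}$. Fix
$\eps$, depending only on $n$, so that the product is at most $\frac14$. By the
local lemma (Lemma \ref{lll} below), the $w_p$ can be chosen so that no $A_q$
occurs. Any $x\in Y$ lies within distance $\eps$ of some $q\in Q$, and (ii) and
(iii) give
\[
 \|js(x)\|\ge\|js_q(q)\|-2B\eps>B\eps .
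\]
By (i), the section $s/B$ has the required properties, with $\eta=\eps$.
\end{proof}

\section{The local lemma}\label{lllsec}

We recall the usual proof, so that the argument above can be checked in full.

\begin{lemma}[Erd\H os--Lov\'asz \cite{EL}]\label{lll}
Let $(A_q)_{q\in Q}$ be finitely many events, each of probability at most $\p$.
Suppose that each $q$ lies in a set $N(q)\subseteq Q$ of at most $D$ elements such
that $A_q$ is independent of the $\sigma$-algebra generated by the $A_{q'}$ with
$q'\notin N(q)$. If $\p D\le\frac14$, then with positive probability none of the
events occurs.
\end{lemma}

\begin{proof}
For $T\subseteq Q$, let $G_T$ be the event that no $A_q$ with $q\in T$ occurs. We
show by induction on $\#T$ that $\PP(A_q\cap G_T)\le2\p\,\PP(G_T)$ for all $q$.
Put $T':=T\setminus N(q)$. Then
\[
 \PP(G_T)\ge\PP(G_{T'})-\sum_{q'\in T\cap N(q)}\PP(A_{q'}\cap G_{T'})
 \ge(1-2\p D)\,\PP(G_{T'})\ge\tfrac12\PP(G_{T'}),
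\]
because either the sum is empty or the induction hypothesis applies to $T'$. By
independence,
\[
 \PP(A_q\cap G_T)\le\PP(A_q\cap G_{T'})\le\p\,\PP(G_{T'})\le2\p\,\PP(G_T),
\]
as claimed. It follows that $\PP(G_Q)\ge(1-2\p)^{\#Q}>0$.
\end{proof}

\section{Lefschetz fibrations on Stein domains}\label{steinsec}

\begin{proof}[Proof of Theorem \ref{refined}]
Extend $\phi$ slightly beyond $\partial V$, let $\ol V:=\{\phi<\eps\}$, and compose
$\phi$ with a convex increasing function which is the identity on $(-\infty,0]$
and blows up at $\eps$. Then $\phi$ is exhausting and $J$-convex on $\ol V$, and
$V=\{\phi\le0\}$. Take $s$ from Theorem \ref{rescaled}, regard it as a function,
and put $\pi:=s/\eta$. On $V$ we have
\[
 |\pi|\le\eta^{-1}e^{k\phi/2},\qquad |d\pi-k\pi\,d'\phi|\le\eta^{-1}k^{1/2}.
\]
The first inequality gives $|\pi|<1$ on $K$ for large $k$, and the second gives the
formula for $d\log\pi$. On $\partial V$ we have $\|j\pi\|>1$, so $|\pi|\le1$ forces
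$d\pi|_\xi\ne0$.
\end{proof}

Only the following qualitative consequence is needed from now on.

\begin{lemma}\label{goodpi}
Every Stein domain $(V,\phi)$ carries a holomorphic function $\pi$ such that:
\begin{itemize}
\item[(a)] $\langle d\phi,d|\pi|\rangle>0$ on $\{|\pi|\ge1\}$.
\item[(b)] $d\pi|_\xi\ne0$ on $\partial V\cap\{|\pi|\le1\}$.
\item[(c)] The critical points $c_1,\ldots,c_m$ of $\pi$ are non-degenerate, and
the values $\pi(c_j)$ are nonzero and have distinct arguments $\theta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem \ref{refined} with $K$ so large that $|d\phi|$ is bounded below
outside $K$. On $\{|\pi|\ge1\}$ we have $d\log|\pi|=\frac k2d\phi+O(k^{1/2})$, so
(a) holds for large $k$, as does (b). These two conditions are $C^1$-open, and
they confine the critical points to $V^\circ\cap\{|\pi|<1\}$.

Embed $\ol V$ in some $\C^N$. By Sard's theorem, adding a small generic linear
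function to $\pi$ makes its critical points non-degenerate. Adding $t\ell$, with
$\ell$ linear and injective on the $c_j$, moves the critical values by
$t\ell(c_j)+O(t^2)$, and so separates them. Adding a small generic constant then
gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
Take $\pi$ as in Lemma \ref{goodpi}, and let $V':=\pi^{-1}(D^2)$. By (b), the
restriction $\pi|_{\partial V}$ is a submersion over $D^2$. Hence $V'$ is a manifold
with corners and, by Ehresmann's theorem, $\pi:V'\to D^2$ is a Stein Lefschetz
fibration. For $t\in[0,1]$, consider the exhausting $J$-convex function
\[
 \Phi_t:=-\log(1-t|\pi|^2)-\log(-\phi)\qquad\text{on }\{\phi<0,\ t|\pi|^2<1\}.
\]
At a critical point of $\Phi_t$, we have
\[
 (1-t|\pi|^2)\,d\phi+t|\phi|\,d|\pi|^2=0 .
\]
By (a), this is impossible in a fixed neighborhood of $\{|\pi|\ge1\}$. So
$1-t|\pi|^2$ is bounded away from zero at the critical points. The equation then
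gives $|d\phi|=O(|\phi|)$, so $\phi$ is bounded away from zero there as well. Thus
the critical values of $\Phi_t$ are bounded uniformly in $t$. For large $M$, the
sets $\{\Phi_t\le M\}$ form a deformation of Stein domains from
$\{\phi\le-e^{-M}\}$ to $(V')^\sm$, and the former deforms to $V$ through sublevel
sets of $\phi$.
\end{proof}

\section{Lefschetz fibrations on Weinstein domains}\label{weinsteinsec}

\subsection{From Stein structures to Weinstein structures}

For a $J$-convex function $\psi$, put $\lambda_\psi:=-d\psi\circ J$. Then
$d\lambda_\psi=2\omega_\psi$, and the Liouville field is the gradient of $\psi$
for the metric $2g_\psi$. So a Stein domain $(V,\psi)$ becomes a Weinstein domain
after a small perturbation of $\psi$ in the interior making it Morse. The same is
true in one-parameter families, with birth--death points allowed, and we make such
perturbations tacitly. The resulting deformation class $\W(V)$ depends only on the
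deformation class of $V$.

\begin{theorem}[{Cieliebak--Eliashberg \cite[Theorem 1.1(a)]{CE}}]\label{ce}
Each Weinstein domain lies in the class $\W(V)$ of some Stein domain $V$.
\end{theorem}

\subsection{From holomorphic functions to abstract Weinstein Lefschetz fibrations}

By Theorem \ref{ce}, the following proposition implies Theorem \ref{weinstein}.

\begin{proposition}\label{handles}
For every Stein domain $V$, the class $\W(V)$ contains the total space of an
abstract Weinstein Lefschetz fibration.
\end{proposition}

We first make the terms precise. For $a>0$, let $H_a$ denote $\R^n\times\R^n$ with
the symplectic form $\sum dx_i\wedge dy_i$ and the Liouville field
$(1+a)x\,\partial_x-ay\,\partial_y$.

\begin{definition}\label{attach}
Let $S$ be a regular sublevel set of a Weinstein domain $W^{2n}$, and let
$\Lambda_1,\ldots,\Lambda_m\subseteq\partial S$ be disjoint parameterized
Legendrian spheres. We say that $W$ is obtained from $S$ by \emph{attaching
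handles} along the $\Lambda_j$ when $W\setminus S$ contains exactly $m$ critical
points, the $j$th of which has a chart modeled on the origin of some $H_a$, such
that the downward Liouville flow carries a small round sphere in $\{x=0\}$ onto
$\Lambda_j$ and induces its parameterization.
\end{definition}

Weinstein's construction \cite{Wei} produces such a $W$ from any
$(S;\Lambda_1,\ldots,\Lambda_m)$. Up to deformation, the result depends only on the
deformation class of these data (Lemma \ref{unique} below).

\begin{definition}[{\cite[Definition 6.3]{GP}}]\label{totalspace}
Given $((W_0,\lambda_0,\phi_0);L_1,\ldots,L_m)$, with $\partial W_0=\{\phi_0=0\}$,
give $W_0\times\C$ the Liouville form $\lambda_0+|w|^2d\theta$, where
$\theta=\arg w$. Take $N>-\min\phi_0$ so large that the $L_j$ have Legendrian lifts
to $(\{|w|^2=N\},\lambda_0+Nd\theta)$ lying over disjoint short arcs about the
angles $2\pi j/m$. Carry these lifts by the downward Liouville flow to the boundary
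of $\{\phi_0+|w|^2\le0\}$, and attach handles along them. The result is the
\emph{total space}.
\end{definition}

\begin{proof}[Proof of Proposition \ref{handles}]
Take $\pi$ as in Lemma \ref{goodpi}, with the $c_j$ numbered by increasing
$\theta_j$. Let $F:=V^\circ\cap\pi^{-1}(0)$.

\textbf{Part I.}
We choose a $J$-convex function which has standard handles at the $c_j$. By the
holomorphic Morse lemma, there are coordinates $\zeta=x+iy$ centered at $c_j$ in
which
\[
 \log\pi=\log\pi(c_j)+\textstyle\sum_i\zeta_i^2 .
\]
Modify the exhausting $J$-convex function $-\log(-\phi)$ on $V^\circ$ inside each of
these charts as follows: add a small multiple of a cutoff of $\log|\zeta|$, and
take the regularized maximum of the result with $|\zeta|^2$ minus a large constant.
After a small compactly supported perturbation near $F$ and the addition of a
constant, we obtain an exhausting $J$-convex function $\rho>0$ such that:
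\begin{itemize}
\item $\rho=|\zeta|^2+\mathrm{const}$ near each $c_j$.
\item $\rho=-\log(-\phi)+\mathrm{const}$ outside a compact subset of $V^\circ$.
\item $\rho|_F$ is Morse.
\end{itemize}
Here we use that, by (b), the critical points of $\rho$ on the fibers over $D^2$
form a compact subset of $V^\circ$. Shrink the charts so that the first property
holds throughout them, and fix $\delta\in(0,1)$ so that they lie in
$\{|\pi|>\delta\}$.

Fix a smooth radial subharmonic function $h$ on $\C$, with radial derivative $h'>0$
away from the origin, which equals $\log|z|$ for $|z|\ge1$. For a large constant
$C$, put
\[
 \psi:=\rho+C\,h(\pi/\delta).
\]
The difference between $\psi$ and $-\log(-\phi)$ is smooth up to $\partial V$. So
the linear interpolation between them consists of exhausting $J$-convex functions
whose critical points stay in a compact set. Consequently $\{\psi\le M\}$
represents $\W(V)$ when $M$ is large in terms of $C$.

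On $\{|\pi|\ge\delta\}$ we have $d\psi=d\rho+C\,d\log|\pi|$. We claim that for large
$C$ its only zeros there are the $c_j$. By (a) and (b), no nontrivial nonnegative
combination of $d\phi$ and $d\log|\pi|$ vanishes on
$\partial V\cap\{|\pi|\ge\delta\}$. This excludes zeros in a neighborhood of
$\partial V$ independent of $C$. Outside this neighborhood and the charts, the term
$C\,d\log|\pi|$ dominates. Finally, in the chart at $c_j$,
\[
 \psi=(C+1)|x|^2-(C-1)|y|^2+\mathrm{const}.
\]
This proves the claim. It also shows that, up to scaling the coordinates, the
Liouville structure near $c_j$ is $H_a$ with $a=(C-1)/2$. Fix a small round sphere
$\Sigma_j\subseteq\{x=0\}$, independent of $C$.

\textbf{Part II.}
We follow the spheres $\Sigma_j$ down to the central fiber. Write
$\pi=te^{i\theta}$, and let $\nabla$ now denote the gradient for $2g_\rho$. On
$\{t\ge\delta\}$, the Liouville form of $\psi$ and its Liouville field are
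\[
 \alpha:=\lambda_\rho+C\,d\theta,\qquad X:=\nabla\rho+C\,\nabla\log t .
\]
These formulas define a Liouville structure on all of $V^\circ\setminus F$. Since
$0$ is a regular value of $\pi$, the real blow-up
\[
 \hat V:=\{(p,t,\theta)\in V^\circ\times\R_{\ge0}\times S^1:\pi(p)=te^{i\theta}\}
\]
is a smooth manifold with boundary $F\times S^1$. The form $\alpha$ extends smoothly
to $\hat V$, and so does the vector field
\[
 Z_C:=C^{-1}tX=\nabla t+C^{-1}t\nabla\rho .
\]
Indeed, $t$ times any smooth vector field lifts to $\hat V$. Also, since $\pi$ is
holomorphic, the field
$Z_\infty:=\nabla t=\cos\theta\,\nabla\Re\pi+\sin\theta\,\nabla\Im\pi$ projects to
$|\nabla\Re\pi|^2\partial_t$, with no $\partial_\theta$ component.

On $\Sigma_j$ we have $\pi=e^{-|y|^2}\pi(c_j)$, a constant. The trajectories of
$-Z_\infty$ starting on $\Sigma_j$ therefore lie over the segment from this value to
$0$, which contains no critical value by (c). They are orthogonal to the fibers, so
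$\rho$ is bounded along them by Lemma \ref{complete} below. Hence they stay in a
compact set on which $dt(Z_\infty)>0$, and they carry $\Sigma_j$ to an embedded
sphere in $F\times\{\theta_j\}$.

By smooth dependence on the parameter $C^{-1}$, for large $C$ the trajectories of
$-Z_C$ starting on $\Sigma_j$ also reach $\{t=0\}$, crossing the levels of $t$
transversally. They meet the level $t\in[0,\delta]$ in a parameterized sphere
$\Lambda_j^t$, which depends smoothly on $t$ and converges in $C^\infty$ as
$C\to\infty$. In particular, there is a constant $A$, independent of $C$, with
$\rho\le A$ on all the $\Lambda_j^t$.

The form $\alpha$ vanishes on $\{x=0\}$ and is rescaled by the flow of $X$. So it
vanishes on $\Lambda_j^t$ for $t>0$, and by continuity for $t=0$. For large $C$, the
sphere $\Lambda_j^0$ is $C^1$-close to an embedded sphere in $F\times\{\theta_j\}$.
It therefore lies over a short arc about $\theta_j$ and projects diffeomorphically
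onto a sphere $L_j\subseteq F$. As $\lambda_\rho=-C\,d\theta$ on $\Lambda_j^0$, the
sphere $L_j$ is an exact Lagrangian, and $\Lambda_j^0$ is a Legendrian lift of it.

\textbf{Part III.}
We deform the region $\{|\pi|\le\delta\}$ to a product. For $t\in[0,\delta]$, put
\begin{gather*}
 V_t:=\{(p,z)\in V^\circ\times D^2:\pi(p)=tz\},\qquad
 \psi_t:=\rho(p)+C\,h_t(z),\\
 h_t:=\frac t\delta\,h+\Bigl(1-\frac t\delta\Bigr)\frac{|z|^2-1}2 .
\end{gather*}
The $V_t$ form a smooth family, each submersing onto $D^2$. We have
$V_0=F\times D^2$, while $(V_\delta,\psi_\delta)$ is $(\{|\pi|\le\delta\},\psi)$.
Each $\psi_t$ is $J$-convex: for $t>0$ because $p$ determines $z$, and for $t=0$
because $h_0$ is strictly subharmonic. The boundary $\partial V_t=\{|z|=1\}$ is the
level $t$ of $\hat V$. On it we have $h_t=0$ and $h_t'=1$, so $\psi_t$ restricts to
$\rho$ and $\lambda_{\psi_t}$ restricts to $\alpha$. For large $C$, the following
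hold for all $t$.
\begin{itemize}
\item[(i)] All critical values of $\psi_t$ are negative.

Indeed, a critical point is critical for $\rho$ on a fiber of $z$, so it lies in a
compact set independent of $C$. There the equation $d\psi_t=0$ gives
$Ch_t'(|z|)=O(1)$, which forces $|z|\le\frac12$. Hence
$\psi_t\le O(1)+Ch_t(\frac12)<0$.

\item[(ii)] The Liouville field of $\psi_t$ points outward along
$\partial V_t\cap\{\rho\le A\}$.

Indeed, this is equivalent to the positivity on that compact set of
$\alpha\wedge(d\alpha)^{n-1}=(\lambda_\rho+C\,d\theta)\wedge(d\lambda_\rho)^{n-1}$,
and $d\theta\wedge(d\lambda_\rho)^{n-1}$ is positive.
\end{itemize}
By (i), and since $\rho>0$, the sets $S_t:=\{\psi_t\le0\}$ form a family of Stein
domains disjoint from $\partial V_t$. A downward Liouville trajectory starting on
$\Lambda_j^t$ stays in the compact set $\{\psi_t\le A\}$, and by (ii) never returns
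to $\partial V_t$. By (i), it reaches $\partial S_t$. We thus obtain a smooth family
of disjoint parameterized Legendrian spheres in $\partial S_t$. By Lemma
\ref{unique}, the deformation class obtained by attaching handles along them is
independent of $t$.

For $t=\delta$, we have $S_\delta=\{\psi\le0\}$. The critical points of $\psi$
outside it are exactly the $c_j$, and the spheres are the images of the $\Sigma_j$
under the downward flow. So the result of the attachment is $\{\psi\le M\}$, which
represents $\W(V)$.

For $t=0$, put $w:=C^{1/2}z$, $\phi_0:=2\rho|_F-C$, and $\lambda_0:=\lambda_\rho|_F$.
For large $C$, the set $W_0:=\{\phi_0\le0\}$ is a Weinstein domain containing the
$L_j$, and
\[
 \lambda_{\psi_0}=\lambda_0+|w|^2d\theta,\qquad 2\psi_0=\phi_0+|w|^2 .
\]
This is the situation of Definition \ref{totalspace} with $N=C$, except that the
arcs lie near $\theta_j$ instead of $2\pi j/m$. Rotating the spheres $\Lambda_j^0$
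individually, while keeping their arcs disjoint, removes this difference. So the
result of the attachment is the total space of $(W_0;L_1,\ldots,L_m)$.
\end{proof}

The next lemma, used in Part II, plays the role of \cite[Lemma 6.5]{GP}.

\begin{lemma}\label{complete}
At points of $V^\circ\cap\{|\pi|\le1\}$ close enough to $\partial V$, every vector
$Z$ which is $g_\rho$-orthogonal to $\ker d\pi$ satisfies
$|d\rho(Z)|=O(|d\pi(Z)|)$.
\end{lemma}

\begin{proof}
Near $\partial V$ we have $d\rho=d\phi/|\phi|$ and
\[
 g_\rho(u,v)=|\phi|^{-1}g_\phi(u,v)
 +2\phi^{-2}\Re\bigl(d'\phi(u)\ol{d'\phi(v)}\bigr).
\]
By (b), the forms $d\pi$ and $d'\phi$ are uniformly independent at the points in
question. So there are a vector $u\in\ker d\pi$ with $d'\phi(u)=1$ and
$|u|_{g_\phi}=O(1)$, and a vector $Z'\in\ker d'\phi$ with $d\pi(Z')=d\pi(Z)$ and
$|Z'|_{g_\phi}=O(|d\pi(Z)|)$. The equation $g_\rho(Z,u)=0$ reads
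$d\rho(Z)=-g_\phi(Z,u)$. Since $Z$ is the $g_\rho$-shortest lift of $d\pi(Z)$,
\[
 |Z|_{g_\phi}^2\le|\phi|\,|Z|_{g_\rho}^2\le|\phi|\,|Z'|_{g_\rho}^2=|Z'|_{g_\phi}^2 .
\]
Combining these gives the estimate.
\end{proof}

\subsection{Independence of choices in handle attachment}

The following standard fact is already needed for total spaces to be well defined.
We include a proof; its last step is taken from \cite[Lemma 6.6]{GP}.

\begin{lemma}\label{unique}
In Definition \ref{attach}, the deformation class of $W$ depends only on the
deformation class of $(S;\Lambda_1,\ldots,\Lambda_m)$.
\end{lemma}

\begin{proof}
The \emph{gluing data} for the $j$th handle are a number $a>0$ and a germ of
co-orientation preserving contactomorphism, from the hypersurface
$\{|y|=1\}\subseteq H_a$ along the sphere $\{x=0\}$ to $\partial S$ along
$\Lambda_j$, which extends the parameterization. Weinstein's construction realizes
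any gluing data, and does so in one-parameter families. Conversely, any $W$ as in
Definition \ref{attach} determines gluing data through its Liouville flow.

Suppose that $W$ and $W'$ have the same $S$ and the same gluing data. The completion
of either one is the union of the completion of $S$ with flow-invariant
neighborhoods of $\{x=0\}\cup\{y=0\}$ in the models, glued by the symplectizations
of the germs. So $W$ and $W'$ lie in a common completion. Extend their Morse
functions to exhausting functions which increase along the flow, and interpolate
linearly. The Liouville field is gradient-like throughout, so high sublevel sets
give a deformation from $W$ to $W'$.

It remains to connect gluing data. By the Legendrian neighborhood theorem, germs can
be continued along any path of $(S;\Lambda_1,\ldots,\Lambda_m)$ and of the numbers
$a$. With these fixed, two germs differ by a co-orientation preserving germ of
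contactomorphism of $(J^1S^{n-1},ds-p\,dq)$ fixing the zero section pointwise.
Conjugating by the dilations $(q,p,s)\mapsto(q,tp,ts)$ and letting $t\to0$ connects
this germ to a contactomorphism which fixes $q$ and is linear in $(p,s)$. Comparing
the coefficients of $dp$, $ds$, and $dq$ in the contact condition shows that the
latter is $(p,s)\mapsto(\mu p+s\,d\mu,\mu s)$ for a function $\mu(q)>0$. Deforming
$\mu$ linearly to $1$ connects it to the identity.
\end{proof}

\end{document}
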